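\documentclass[11pt]{amsart}
\usepackage{amssymb}
\swapnumbers
\theoremstyle{plain}
\newtheorem{claim}{Claim}[section]
\newtheorem{conclusion}[claim]{Conclusion}
\theoremstyle{definition}
\newtheorem{definition}[claim]{Definition}
\newtheorem{context}[claim]{Context}
\newtheorem{example}[claim]{Example}
\newtheorem{remark}[claim]{Remark}
\newtheorem{discussion}[claim]{Discussion}
\newcommand{\C}{\mathfrak C}
\newcommand{\B}{\mathfrak B}
\newcommand{\tp}{\operatorname{tp}}
\newcommand{\app}[1]{{}^\frown\langle #1\rangle}
\title{Shelah's expansion theorem, by finite partitions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Shelah proved that the expansion of a model of a dependent theory by all
externally definable relations eliminates quantifiers and is again dependent.
We give a short proof, straight from the definition of the independence
property. It consists of an observation on finite definable partitions and one
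application of compactness. It needs no indiscernible sequences, coheirs,
ultrafilters or pairs of models.
\end{abstract}

\maketitle

\section*{Annotated Content}

\noindent\S0 Introduction

\medskip\noindent\S1 Approximating from inside
\begin{quote}
[Let $X$ be externally defined by a dependent formula. We find one definable
family in which every finite $F\subseteq X$ has a superset contained in $X$.]
\end{quote}

\noindent\S2 Expanding by externally definable relations
\begin{quote}
[Hence projections preserve external definability, and the theorem follows.
We end by comparing the proof with earlier ones.]
\end{quote}

\section{Introduction}

Let $M$ be a model of a dependent theory, and add to $M$ a predicate for the
trace on $M$ of each relation definable in an elementary extension. Shelah
\cite[\S1]{Sh} showed that the theory of this expansion eliminates quantifiers
and is dependent. The o-minimal case goes back to Baisalov and Poizat
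\cite{BP}. We reprove Shelah's theorem in full, see \ref{main}.

The original proof uses ultrafilters on $M$ to construct indiscernible
sequences, and was clarified by Pillay \cite{Pi}. The proof which is now
standard is by Chernikov and Simon \cite[\S1]{CS1}, see also
\cite[Ch.~3]{Si}. They obtain what they call an honest definition by
alternating along Morley sequences of invariant types in a saturated pair of
models. Ziegler \cite{Zi} gave a variant with coheirs which avoids the pair.
Zambella \cite{Za} recast the argument in terms of approximation from below.

We keep the outline of Chernikov and Simon. The \emph{statement} of
Claim~\ref{inside} is theirs \cite[Proposition~1.7]{CS1}, and so, in essence,
is the easy deduction in \S2. Our contribution is the \emph{proof} of
\ref{inside}, where the whole difficulty of the theorem lies.

Two of its ingredients are known from other subjects. Functions which name, for
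each tuple, one membership pattern that the tuple does not have, and induction
on the number of their arguments, belong to the theory of bounded queries. See
Beigel's nonspeedup theorem \cite{Be}, the work on approximable sets
\cite{ABG,BKSt}, and Tantau \cite{Ta} for first order versions. Deciding a new
point from a labelled tuple and an excluded pattern is familiar in VC theory,
see \cite{FW} and \cite[\S3]{BKS}. What appears to be new is to choose the
length of the tuples by means of finite definable partitions
(Definition~\ref{rich}), so that a single piece of a partition supplies all the
parameters at once.

\medskip\noindent\underline{Notation}:
$T$ is a complete first order theory with monster model $\C$, and $\models$
refers to $\C$. Parameter sets and models $M\prec\C$ are small. The letters
$x,y,z,w$ denote finite tuples of variables, and $a,b,c,d$ finite tuples of
elements. $M^x$ is the set of tuples from $M$ of the length of $x$, and
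$\varphi(M,c)=\{a\in M^x:{}\models\varphi(a,c)\}$. We write ${}^n2$ for the set
of $0$--$1$ sequences of length $n$, and put $\varphi^1=\varphi$,
$\varphi^0=\neg\varphi$.

\begin{definition}
1) A formula $\varphi(x,z)$ \emph{shatters} $\bar a=\langle a_i:i<k\rangle$ if
the set
\[
 S_\varphi(\bar a)=\Big\{\eta\in{}^k2:{}\models
 (\exists z)\bigwedge_{i<k}\varphi(a_i,z)^{\eta(i)}\Big\}
\]
is all of ${}^k2$. The formula is \emph{dependent} if for some $k$ it shatters
no sequence of length $k$. The theory $T$ is dependent if all its formulas are.

2) A set of the form $\varphi(M,c)$, with $c$ from $\C$, is \emph{externally
definable}. It is \emph{definable} if it has this form with $c$ from $M$. So
``definable'' always allows parameters from $M$.
\end{definition}

\section{Approximating from inside}

Dependence gives a definable way to guess, always wrongly, which terms of a long
sequence lie in $X$. We look at the length at which this first becomes
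possible.

\begin{context}
$M\prec\C$, the formula $\varphi(x,z)$ is dependent, $c$ is from $\C$,
$U=M^x$ and $X=\varphi(M,c)\subseteq U$.
\end{context}

\begin{definition}\label{rich}
1) The \emph{pattern} of $\bar a\in U^n$ is the sequence
$\chi(\bar a)\in{}^n2$ whose $i$-th term is $1$ iff $a_i\in X$.

2) Call $n$ \emph{rich} if, whenever $U^n$ is partitioned into finitely many
definable pieces, all $2^n$ patterns occur within a single piece.
\end{definition}

\begin{claim}\label{inside}
There is a formula $\theta(x,w)$ such that for every finite $F\subseteq X$
there is $d\in M^w$ with $F\subseteq\theta(M,d)\subseteq X$.
\end{claim}

\begin{proof}
Trivially $0$ is rich. On the other hand, if $\varphi$ shatters no sequence of
length $k$, then $k$ is not rich. Indeed, partition $U^k$ according to the
value of $S_\varphi(\bar a)$. The pieces are definable, and
$\chi(\bar a)\in S_\varphi(\bar a)\ne{}^k2$, the membership being witnessed by
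$z=c$.

So we can fix $n$ such that $n$ is rich and $n+1$ is not. Take a partition of
$U^{n+1}$ witnessing the latter, and assign to each piece a pattern which does
not occur in it. This gives a function $f:U^{n+1}\to{}^{n+1}2$ with definable
fibres such that
\[
 f(\bar a,b)\ne\chi(\bar a,b)\qquad\text{for all }\bar a\in U^n,\ b\in U.
 \tag{$*$}
\]

Let $F\subseteq X$ be finite. Partition $U^n$ according to the value of
$\langle f(\bar a,b):b\in F\rangle$. There are finitely many pieces, and they
are definable. As $n$ is rich, one piece contains sequences $\bar a_\eta$ with
$\chi(\bar a_\eta)=\eta$, for all $\eta\in{}^n2$. Put
\[
 Y=\Big\{b\in U:\bigvee_{\eta\in{}^n2}f(\bar a_\eta,b)=\eta\app0\Big\}.
\]
Since $n$ and $f$ were chosen before $F$, we have $Y=\theta(M,d)$ for a formula
$\theta$ which does not depend on $F$. Here $d$ lists the $\bar a_\eta$ and the
parameters used to define $f$.

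\smallskip\noindent\underline{$Y\subseteq X$}:
If $b\in U\setminus X$, then $\chi(\bar a_\eta,b)=\eta\app0$ for every $\eta$,
so $b\notin Y$ by $(*)$.

\smallskip\noindent\underline{$F\subseteq Y$}:
Let $b\in F$. The $\bar a_\eta$ lie in one piece, so $f(\bar a_\eta,b)$ has the
same value for all $\eta$, say $\nu\app i$. Taking $\eta=\nu$, we get from
$(*)$
\[
 \nu\app i=f(\bar a_\nu,b)\ne\chi(\bar a_\nu,b)=\nu\app1.
\]
So $i=0$ and $b\in Y$.
\end{proof}

\begin{example}
Let $M=(\mathbb Q,<)$ and $X=\{a:a<\sqrt2\}$. Here $n=1$, and we may take
$f(a,b)=\langle1,0\rangle$ if $b\le a$ and $f(a,b)=\langle0,1\rangle$
otherwise. The proof picks $a_{\langle1\rangle}<\sqrt2<a_{\langle0\rangle}$
which compare in the same way with each member of $F$, and returns
$Y=(-\infty,a_{\langle1\rangle}]$.
\end{example}

\begin{remark}
1) We have not yet used that $M$ is a model. So \ref{inside} holds, with the
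same proof, over any subset of $\C$, as it does in \cite{CS1}.

2) The formula $\theta$ may depend on $M$ and $c$, which is harmless below. It
is known that $\theta$ can be chosen from $\varphi$ alone \cite{CS2,BKS}. We
neither use nor reprove this.
\end{remark}

\section{Expanding by externally definable relations}

The approximating sets of \ref{inside} lie entirely inside $X$, so their
projections lie inside the projection of $X$. This is all that quantifier
elimination requires.

\begin{claim}\label{proj}
Assume
\begin{enumerate}
\item[(a)] $M\prec\C$ and $c$ is from $\C$,
\item[(b)] $\varphi(xy,z)$ is dependent.
\end{enumerate}
\underline{Then}
$P=\{a\in M^x:{}\models\varphi(ab,c)\text{ for some }b\in M^y\}$ is externally
definable.
\end{claim}

\begin{proof}
Apply \ref{inside} to $X=\varphi(M,c)\subseteq M^{xy}$ to get $\theta(xy,w)$.
Let $\psi(x,w)=(\exists y)\theta(xy,w)$ and
\[
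 \Gamma(w)=\{\psi(a,w):a\in P\}\cup\{\neg\psi(a,w):a\in M^x\setminus P\}.
\]
Given a finite $P_0\subseteq P$, choose a finite $F\subseteq X$ projecting onto
$P_0$, and then $d\in M^w$ with $F\subseteq\theta(M,d)\subseteq X$. As
$M\prec\C$ and $d$ is from $M$, the projection of $\theta(M,d)$ is
$\psi(M,d)$. Hence $P_0\subseteq\psi(M,d)\subseteq P$. So $\Gamma$ is finitely
satisfiable. If $d^*$ realizes it in $\C$, then $P=\psi(M,d^*)$.
\end{proof}

The following notions are from \cite[\S1]{Sh}.

\begin{definition}
Let $M\prec\C$ and $A\subseteq\C$.

1) $\B_{M,A}$ is $M$ expanded by constants for its elements and, for each
formula $\varphi(x,z)$ and each $c$ from $A$, by a predicate
$R_{\varphi(x,c)}$ interpreted as $\varphi(M,c)$.

2) $T_{M,A}$ is the universal part of $\operatorname{Th}(\B_{M,A})$.

3) $A$ is \emph{full over} $M$ if each complete type over $M$ in finitely many
variables has a realization in $A$.
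\end{definition}

\begin{conclusion}[Shelah's theorem]\label{main}
Assume $T$ is dependent, $M\prec\C$ and $A\subseteq\C$.

\textup{1)} If $A$ is full over $M$, then every relation definable with
parameters in $\B_{M,A}$ is the interpretation of a single predicate
$R_{\varphi(x,c)}$. In particular $\operatorname{Th}(\B_{M,A})$ eliminates
quantifiers.

\textup{2)} $\operatorname{Th}(\B_{M,A})$ is dependent, whether or not $A$ is
full.

\textup{3)} If $A$ is full over $M$, then $T_{M,A}$ has amalgamation and joint
embedding, and its model completion is $\operatorname{Th}(\B_{M,A})$.
\end{conclusion}

\begin{proof}
1) Atomic formulas of $\B_{M,A}$, with parameters, define externally definable
sets. Such sets are clearly closed under Boolean operations, and by \ref{proj}
they are closed under projections. So every relation definable in $\B_{M,A}$
has the form $\varphi(M,c)$ with $c$ from $\C$. This set is determined by
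$\varphi$ and $\tp(c,M)$, so by fullness we can take $c$ from $A$.

2) Dependence passes to reducts, so we may enlarge $A$ and assume that it is
full. Let $\psi(x,y)$ be a formula in the vocabulary of $\B_{M,A}$. By (1) it
agrees on $M$ with some $\varphi(x,y,c)$, where $\varphi(x,y,z)$ is a formula
of $T$. A sequence shattered by $\psi(x,y)$ in $\B_{M,A}$ is then shattered by
$\varphi(x,yz)$ in $\C$. So for some $k$, the formula $\psi$ shatters no
sequence of length $k$ in $\B_{M,A}$. This is a first order statement, so it
holds in every model of $\operatorname{Th}(\B_{M,A})$.

3) Any theory with quantifier elimination is the model completion of its
universal part, and that part has amalgamation; if the theory is complete, that
part also has joint embedding (see e.g.\ \cite[\S3.5]{CK}). Now use (1).
\end{proof}

\begin{remark}
Conclusion \ref{main} covers \cite[1.12, 1.13]{Sh}, apart from the auxiliary
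clause 1.12(2), which holds in any theory and which we did not need. That
clause concerns a full $A$ (so $M\subseteq A$) and a set $C$ with $\tp(C,A)$
finitely satisfiable in $M$. It provides $M^+\prec\C$ containing $M\cup C$,
with $\tp(M^+,A)$ finitely satisfiable in $M$, on which the formulas over $A$
induce an elementary extension of $\B_{M,A}$.

To see this, realize $\{R_{\varphi(x,c)}(x):\varphi(x,c)\in\tp(C,A)\}$ by a
sequence $C'$ in some $\B'\succ\B_{M,A}$. Reading each $R_{\varphi(x,c)}$ as
$\varphi(x,c)$, an enumeration of $\B'$ determines a complete type over $A$.
This type is finitely satisfiable in $M$, because $\B_{M,A}\prec\B'$. Realize
it in $\C$ with $C$ in the place of $C'$, and let $M^+$ be the resulting copy
of $\B'$.
\end{remark}

\begin{discussion}
The proof in \cite{CS1} is also brief, but it rests on the following:
\begin{enumerate}
\item[(a)] a dependent formula alternates only finitely often along an
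indiscernible sequence;
\item[(b)] global invariant types have Morley sequences, and these are
indiscernible;
\item[(c)] passage to a saturated elementary extension of a pair $(N,M)$, in
which a maximal alternating sequence is built for each such type;
\item[(d)] two compactness arguments, one to replace a type by a formula and
one to cover the space of these types by finitely many formulas.
\end{enumerate}
Ziegler \cite{Zi} trades the pair in (c) for transitivity and extension
properties of coheirs. The proof of \ref{inside} uses none of this. The one
number $n$ takes over the role of the maximal alternation lengths, which in
\cite{CS1} vary with the type. The finite subcover is replaced by an explicit
disjunction with $2^n$ terms. In proving quantifier elimination and dependence,
compactness is used only to realize $\Gamma$ in \ref{proj}, that is, to produce
the external parameter which the statement itself asks for.
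\end{discussion}

\end{document}
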